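\documentclass{amsart}
\usepackage{amssymb,amscd}
\numberwithin{equation}{section}

\def\Cscr{\mathcal{C}}
\def\Lscr{\mathcal{L}}
\def\Oscr{\mathcal{O}}
\def\bb{\mathfrak{b}}
\def\xx{\mathfrak{x}}
\def\yy{\mathfrak{y}}
\def\poly{\operatorname{poly}}
\DeclareMathOperator{\HKR}{HKR}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\BAR}{Bar}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}

\keywords{Deformation quantization, formality, Lie algebroids}
\title{Global $G_\infty$-formality via the Harrison complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Calaque and Van den Bergh that the
poly-differential operators of a locally free Lie algebroid on a ringed site
form a formal sheaf of $G_\infty$-algebras. The proof compares two Harrison
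complexes along a common Lie sub-bialgebra. It uses neither a local formality
morphism nor formal geometry.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

We work over a field $k$ of characteristic zero. Our purpose is to give a short
proof of the global $G_\infty$-formality theorem for Lie algebroids, due to
Calaque and Van den Bergh \cite[Theorem 1.1]{CVdB}.

Their proof starts from Tamarkin's local quasi-isomorphism \cite{Tam},
establishes equivariance properties for it which strengthen those of Halbout
\cite{Hal}, and globalizes it by means of jets, twisting and descent. For the
tangent bundle of a smooth space a direct argument had been found by Dolgushev,
Tamarkin and Tsygan \cite{DTT}. The latter work is the closest to ours, and we
make a precise comparison below.

Fix a site $\Cscr$, a sheaf $\Oscr$ of commutative $k$-algebras on it, and a Lie
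algebroid $\Lscr$ over $(\Cscr,\Oscr)$ which is locally free of constant finite
rank. The $\Lscr$-poly-vector fields form a sheaf of Gerstenhaber algebras
$T^\Lscr_{\poly}(\Oscr)$, and the $\Lscr$-poly-differential operators form a sheaf
of $B_\infty$-algebras $D^\Lscr_{\poly}(\Oscr)$ (see \S\ref{sec:poly}). Tamarkin's
morphism of DG-operads $\tau:G_\infty\to B_\infty$ (see \S\ref{sec:operads}) turns
the latter into a sheaf of $G_\infty$-algebras.

\begin{theorem}\label{thm:main}
\begin{enumerate}
\item There are a sheaf of $G_\infty$-algebras $\mathfrak{l}^\Lscr$ on $\Cscr$ and
$G_\infty$-quasi-isomorphisms
\begin{equation}\label{eq:main}
T^\Lscr_{\poly}(\Oscr)\longrightarrow\mathfrak{l}^\Lscr\longleftarrow
D^\Lscr_{\poly}(\Oscr).
\end{equation}
\item The resulting isomorphism
$T^\Lscr_{\poly}(\Oscr)\to H^\ast(D^\Lscr_{\poly}(\Oscr))$ is the one given by the
Hochschild--Kostant--Rosenberg map.
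\end{enumerate}
\end{theorem}

Our diagram \eqref{eq:main} depends on no choice other than that of $\tau$.
Moreover $\mathfrak{l}^\Lscr$ is a sheaf of DG-Gerstenhaber algebras and the left
arrow is strict. We do not compare our quasi-isomorphisms with those of
\cite{CVdB}.

\medskip

Here is the argument. Write $T$ and $D$ for the two sides of \eqref{eq:main}. Their
Harrison complexes $\bb(T)$ and $\bb(D)$ are DG-Lie bialgebras. The words made of
functions and at most one vector field span a sub-bialgebra $\xx$ of both. The
cobar construction $\Omega$ of a DG-Lie bialgebra, which is just a symmetric
algebra, is a DG-Gerstenhaber algebra. So we obtain natural morphisms
\begin{equation}\label{eq:zigzag}
T\longleftarrow\Omega\xx\longrightarrow\Omega\bb(D)\longleftarrow D.
\end{equation}
The outer arrows are quasi-isomorphisms by commutative bar-cobar duality and the
flatness of $\Lscr$. The middle one is then a quasi-isomorphism by the HKR
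theorem. This already proves formality, and a pushout brings \eqref{eq:zigzag} into
the shape \eqref{eq:main}.

\medskip

The idea of using words with at most one vector field belongs to \cite{DTT}. So
does the vanishing statement which makes it work: Lemma \ref{lem:vanish} is the Lie
algebroid form of \cite[Theorem 3]{DTT}, and its proof follows the same plan.
Proposition \ref{prop:res} is the counterpart of the cohomology computation in
that paper, and we claim no novelty for the use of flatness in it.

The difference is that in \cite{DTT} such words cogenerate a Gerstenhaber
coalgebra, and one has to find the cohomology of its cobar construction, a free
Gerstenhaber algebra. This involves Koszul duality for both the bracket and the
product, as well as for a two-colored operad. We never resolve the bracket in
\eqref{eq:zigzag}, so only the cohomology of a symmetric algebra has to be computed.
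Free Gerstenhaber algebras appear only in the final pushout, where nothing is
computed. The tools which allow this are known. The Lie bialgebra $\bb(D)$ is
Tamarkin's \cite{Tam} (see also \cite{Hin2}), and the bar-cobar adjunction between
Lie bialgebras and Gerstenhaber algebras is described for example in \cite{Saf}.

We quote the existence of $\tau$ and the HKR theorem, both of which are needed to
state Theorem \ref{thm:main}. We also quote two general facts on operads: the
rectification of homotopy algebras (Theorem \ref{thm:rect}) and Hinich's model
structure (\S\ref{sec:pushout}). No result of \cite{CVdB} is used.

\section{Notations and conventions}

Differentials have degree one and $V[1]^n=V^{n+1}$. In a Gerstenhaber algebra the
product has degree $0$ and the bracket has degree $-1$. Thus our algebra $V$ is the
algebra $V[1]$ in the conventions of \cite{CVdB}. Algebras over operads are not
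required to be unital. The symbol $\pm$ stands for a sign which depends only on
the degrees of the arguments. Our computations do not depend on the values of these
signs.

\section{Preliminaries on $G_\infty$-algebras}

\subsection{Cofree Lie coalgebras}

For a graded vector space $W$ let $L^c(W)$ be the quotient of
$\bigoplus_{n\ge1}W^{\otimes n}$ by the shuffle products. It is spanned by the
\emph{words} $(w_1|\cdots|w_n)$ and graded by their \emph{length} $n$.
Antisymmetrized deconcatenation defines a cobracket $\delta$, for which $L^c(W)$ is
the cofree conilpotent Lie coalgebra on $W$. Let $\pi:L^c(W)\to W$ be the
projection. The kernel of $\delta$ is $W$, and so
\begin{equation}\label{eq:detect}
\delta x=0\ \text{ and }\ \pi x=0\quad\Longrightarrow\quad x=0.
\end{equation}
A coderivation $\theta$ of $L^c(W)$ is recovered from $\pi\theta$ by the formula
\begin{equation}\label{eq:coder}
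\theta(w_1|\cdots|w_n)=\sum_{i\le j}\pm
(w_1|\cdots|w_{i-1}|\pi\theta(w_i|\cdots|w_j)|w_{j+1}|\cdots|w_n).
\end{equation}

\subsection{$G_\infty$-algebras and Lie bialgebras}\label{sec:bialg}

Put $\bb(V)=L^c(V[1])$. A \emph{$G_\infty$-structure} on $V$ is an
$L_\infty$-structure on $\bb(V)$ which is compatible with $\delta$. This means that
its codifferential is also a coderivation for the extension of $\delta$ to the
symmetric coalgebra on $\bb(V)[1]$. A $G_\infty$-morphism is an $L_\infty$-morphism
commuting with these extensions of $\delta$. It is a quasi-isomorphism if its linear
part is one, and it is strict if it has only a linear part.

The projection to $V[1]$ of the $n$-ary bracket of words of lengths
$p_1,\dots,p_n$ is an operation $l^{p_1,\dots,p_n}$ on $V[1]$, of degree $2-n$.
These operations determine the structure. The differential of $V$ is $l^1$. Up to
the usual suspension signs, which we suppress, $l^2$ and $l^{1,1}$ induce the product
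and the bracket of a Gerstenhaber algebra $H^\ast(V)$. The linear part of a
$G_\infty$-morphism preserves this structure on cohomology.

We call $V$ a \emph{$\overline{G}_\infty$-algebra} if $l^{p_1,\dots,p_n}=0$ for all
$n>2$. Compatibility with $\delta$ expresses the cobracket of an $n$-ary bracket
through $n$-ary brackets of smaller total length. By \eqref{eq:detect} and
induction, the brackets of arity $n>2$ on $\bb(V)$ then vanish altogether. What
remains is a \emph{DG-Lie bialgebra}: $\bb(V)$ is a DG-Lie algebra, its differential
$Q$ is a coderivation, and
\begin{equation}\label{eq:cocycle}
\delta[x,y]=\ad_x(\delta y)-(-1)^{|x||y|}\ad_y(\delta x).
\end{equation}
For words $x,y$ of lengths $p,q$ we have $\pi Qx=l^p(x)$ and
$\pi[x,y]=l^{p,q}(x,y)$. We call $\bb(V)$ the \emph{Harrison complex} of $V$. A
morphism of DG-Lie bialgebras $\bb(V)\to\bb(V')$ is in particular a
$G_\infty$-morphism $V\to V'$.

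DG-Gerstenhaber algebras are the $\overline{G}_\infty$-algebras in which only $l^1$,
$l^2$ and $l^{1,1}$ can be non-zero. For them $\pi:\bb(V)\to V[1]$ preserves
brackets.

\begin{lemma}\label{lem:criterion}
Let $V,V'$ be $\overline{G}_\infty$-algebras and let $\yy\subset\bb(V)$ be a DG-Lie
sub-bialgebra spanned by words. A morphism of graded Lie coalgebras
$f:\yy\to\bb(V')$ is a morphism of DG-Lie bialgebras as soon as
\[
\pi fQx=\pi Qfx\quad\text{and}\quad\pi f[x,y]=\pi[fx,fy]\qquad(x,y\in\yy).
\]
\end{lemma}

\begin{proof}
Put $e(x,y)=f[x,y]-[fx,fy]$ and write $\delta y=\sum y'\otimes y''$. By
\eqref{eq:cocycle}, $\delta e(x,y)$ is a signed sum of the terms
$e(x,y')\otimes fy''$ and $fy'\otimes e(x,y'')$, and of those obtained by exchanging
$x$ and $y$. They vanish by induction on the total length of $x$ and $y$. Hence
$e(x,y)=0$ by \eqref{eq:detect}. The same induction applies to $fQ-Qf$, since $Q$ is
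a coderivation on both sides.
\end{proof}

\subsection{Cobar constructions}

Let $P$ be the operad of commutative algebras or the operad $G$ of Gerstenhaber
algebras. Both are Koszul \cite{GK,GJ}. Write $\BAR_PV$ for the DG-coalgebra which
defines a $P_\infty$-structure on $V$. The restriction of $\BAR_P$ to
DG-$P$-algebras has a left adjoint $\Omega_P$, the cobar construction. The following
is the standard rectification theorem, see \cite[\S11.4]{LV} or
\cite[Proposition 3]{DTT}.

\begin{theorem}\label{thm:rect}
For every $P_\infty$-algebra $V$ the unit of the adjunction is a
$P_\infty$-quasi-isomorphism $\kappa:V\to\Omega_P\BAR_PV$. Its linear part is the
inclusion of the words of length one. If $V$ is a DG-$P$-algebra, then the counit
$\epsilon:\Omega_P\BAR_PV\to V$ is a left inverse of this inclusion, and hence a
quasi-isomorphism.
\end{theorem}

In the commutative case the bar construction is $(\bb(V),\delta,Q)$, and we write
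$\Omega$ for the cobar construction. Thus
\[
\Omega\yy=\bigoplus_{n\ge1}S^n(\yy[-1]),
\]
with the differential $d_Q+d_\delta$ whose two terms are the derivations extending
$Q$ and $\delta$. The projection $\pi\kappa$ is the inclusion of the generators,
and $\epsilon$ is the algebra morphism extending $\pi$.

\begin{proposition}\label{prop:cobar}
\begin{enumerate}
\item If $\yy$ is a DG-Lie bialgebra, then $\Omega\yy$ is a DG-Gerstenhaber algebra,
functorially in $\yy$.
\item If $V$ is a $\overline{G}_\infty$-algebra, then $\kappa:V\to\Omega\bb(V)$ is a
$G_\infty$-quasi-isomorphism.
\item If $V$ is a DG-Gerstenhaber algebra, then $\epsilon:\Omega\bb(V)\to V$ is a
quasi-isomorphism of DG-Gerstenhaber algebras.
\end{enumerate}
\end{proposition}

\begin{proof}
Extend the bracket of $\yy$ to $\Omega\yy$ by the Leibniz rule. A derivation of the
product is a derivation of this bracket if it is so on generators. For $d_Q$ the
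latter condition says that $\yy$ is a DG-Lie algebra, and for $d_\delta$ it is
\eqref{eq:cocycle}. This gives (1).

The unit $\kappa:\bb(V)\to\bb(\Omega\bb(V))$ is a morphism of DG-Lie coalgebras.
Both $\pi\kappa$ and the projection $\pi$ of its target preserve brackets, so
$\kappa$ does by Lemma \ref{lem:criterion}. In case (3), the algebra morphism
$\epsilon$ preserves brackets because it does so on generators. Now (2) and (3)
follow from the commutative case of Theorem \ref{thm:rect}.
\end{proof}

\subsection{Pushouts of quasi-isomorphisms}\label{sec:pushout}

The next lemma serves only to pass from \eqref{eq:zigzag} to \eqref{eq:main}. Its
ingredients are standard (compare \cite{Val}). By \cite[Theorem 4.1.1]{Hin1},
DG-Gerstenhaber algebras form a model category in which the weak equivalences are
the quasi-isomorphisms and the fibrations are the surjections. A morphism obtained by
successively adjoining sets of free generators, with differentials in the preceding
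stage, is a cofibration \cite[\S2.2]{Hin1}.

\begin{lemma}\label{lem:pushout}
Let $T\xleftarrow{\rho}R\xrightarrow{\lambda}A$ be quasi-isomorphisms of
DG-Gerstenhaber algebras, with $\lambda$ injective. There are a DG-Gerstenhaber
algebra $\mathfrak{l}$, a strict quasi-isomorphism $\Phi:T\to\mathfrak{l}$ and a
$G_\infty$-quasi-isomorphism $\Psi:A\to\mathfrak{l}$ such that $\Phi\rho$ and
$\Psi\lambda$ have the same linear part. They are functorial in the given diagram.
\end{lemma}

\begin{proof}
Define $\mathfrak{l}$ and $\Phi$ by the pushout of DG-Gerstenhaber algebras
\[
\begin{CD}
\Omega_G\BAR_GR @>{\lambda'}>> \Omega_G\BAR_GA\\
@V{\rho\epsilon}VV @VV{w}V\\
T @>>{\Phi}> \mathfrak{l}
\end{CD}
\]
where $\lambda'$ is induced by $\lambda$, and put $\Psi=w\kappa$. The statement on
linear parts follows by evaluating the square on words of length one. By Theorem
\ref{thm:rect}, $\lambda'$ and $\rho\epsilon$ are quasi-isomorphisms.

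We check that $\lambda'$ is a cofibration. Let $C_n\subset\BAR_GA$ be spanned by
$C_0=\BAR_GR$ and the elements with at most $n$ letters, and let
$C_n'=\{c\in C_n\mid dc\in C_{n-1}\}$ for $n\ge1$. The Gerstenhaber algebra
$\Omega_G\BAR_GA$ is free on a shift of $\BAR_GA$. The differential of a generator
$c\in C_n$ is $\pm dc$ plus a quadratic expression in elements of $C_{n-1}$. So the
filtration $C_0\subset C_1'\subset C_1\subset C_2'\subset\cdots$ adjoins the
generators in the required way.

Hence $\lambda'$ is an acyclic cofibration, and so is its pushout $\Phi$. It follows
that $w$ is a quasi-isomorphism, and therefore so is $\Psi$.
\end{proof}

\section{Operads and Tamarkin's morphism}\label{sec:operads}

A $B_\infty$-structure on $V$ is a DG-bialgebra structure on the tensor coalgebra
of $V[1]$, with the empty word as unit \cite[\S5.2]{GJ}. The Taylor coefficients of
the product and of the differential generate the operad $B_\infty$. As operations on
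$V[1]$ they are
\[
m^{p,q}\quad(p,q\ge1)\ \text{ of degree }0,\qquad
m^n\quad(n\ge2)\ \text{ of degree }1.
\]
The operation $m^2$ is the cup product, and the antisymmetrization of $m^{1,1}$ is
the Gerstenhaber bracket.

\begin{theorem}[\cite{Tam}, see also \cite{Hin2}]\label{thm:tam}
There is a morphism of DG-operads $\tau:G_\infty\to B_\infty$ such that $\tau(l^2)$
is cohomologous to the cup product and $\tau(l^{1,1})$ is cohomologous to the
Gerstenhaber bracket.
\end{theorem}

We fix any such $\tau$. All that we need to know about it beyond Theorem
\ref{thm:tam} comes from counting degrees and arities of the generators.
\begin{itemize}
\item[(T1)] Since $B_\infty$ vanishes in negative degrees,
$\tau(l^{p_1,\dots,p_n})=0$ for $n>2$. So every $B_\infty$-algebra becomes a
$\overline{G}_\infty$-algebra.
\item[(T2)] Up to permutations of the arguments, $\tau(l^3)$ is a linear combination
of $m^3$ and of composites of one $m^2$ with one $m^{1,1}$. Likewise $\tau(l^{1,2})$
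is a linear combination of $m^{1,2}$, $m^{2,1}$ and of composites of two copies of
$m^{1,1}$.
\end{itemize}

\section{Poly-vector fields and poly-differential operators}\label{sec:poly}

Until the last step of the proof we work with rings rather than sheaves. Let $O$ be
a unital commutative $k$-algebra and let $L$ be a Lie algebroid over $O$ which is
free of finite rank. The letters $a,b,c$ denote elements of $O$, and $\xi,\eta$
denote elements of $L$. A morphism $(O,L)\to(O',L')$ consists of an algebra morphism
and a Lie algebra morphism which together respect the operations $a\xi$ and $\xi(a)$.

We recall the following from \cite{Cal} and \cite[\S4.2]{Atiyah}. Put
\[
T=\bigoplus_{n\ge0}\textstyle\bigwedge^n_OL,\qquad
\displaystyle D=\bigoplus_{n\ge0}(UL)^{\otimes_On},
\]
where $UL$ is the enveloping algebra, with $O$ acting by left multiplication on
both sides, and where $n$ is the degree. Both are functorial in $(O,L)$. The algebra
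$T$ is a Gerstenhaber algebra with zero differential, whose bracket extends
$[\xi,\eta]$ and $[\xi,a]=\xi(a)$. The complex $D$ is a $B_\infty$-algebra. Its only
non-zero generating operations are the cup product
$x\cup y=(-1)^{|x||y|}x\otimes y$ and the braces $x\{y_1,\dots,y_q\}$ given by
$m^{1,q}$, which insert $y_1,\dots,y_q$ into distinct tensor factors of $x$
(compare \cite{GV}). We use only the following properties.
\begin{itemize}
\item[(D1)] The differential vanishes on $O=D^0$ and on $L\subset UL=D^1$.
\item[(D2)] We have $a\cup x=x\cup a=ax$. For $u,v\in UL$ we have $u\{v\}=uv$ and
$u\{a\}=u(a)$. If $x\in D^n$ and $q>n$, then $x\{y_1,\dots,y_q\}=0$.
\item[(D3)] (The HKR theorem.) The map $T\to D$ which is the identity on $O$ and
satisfies
\[
\HKR(\xi_1\wedge\cdots\wedge\xi_n)=\frac1{n!}\sum_{\sigma\in S_n}\sgn(\sigma)\,
\xi_{\sigma(1)}\cup\cdots\cup\xi_{\sigma(n)}
\]
is a quasi-isomorphism.
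\end{itemize}
By (T1) we may regard $D$ as a $\overline{G}_\infty$-algebra.

\section{The common Lie bialgebra}

The space $E=O\oplus L[-1]$ is contained in both $T$ and $D$. The \emph{weight} of a
word in $\bb(T)$ is the sum of the degrees in $T$ of its letters. Let
$\xx=\xx_0\oplus\xx_1$ be the span of the words of weight $0$ and $1$. These words
have their letters in $E$, with at most one letter in $L$. So $\xx$ is a graded Lie
subcoalgebra of both $\bb(T)$ and $\bb(D)$.

\subsection{Operations on functions and vector fields}

If $x,y\in\xx$ are words of lengths $p,q$ and weights $r,r'$, then the operations of
$D$ satisfy
\begin{equation}\label{eq:degrees}
l^p(x)\in D^{r+2-p},\qquad l^{p,q}(x,y)\in D^{r+r'+1-p-q}.
\end{equation}
By (D1), the operation $l^1$ vanishes on $E$, and $D^0\oplus D^1$ contains no
non-zero coboundary. Theorem \ref{thm:tam} and (D2) therefore show that
\begin{equation}\label{eq:binary}
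\text{on $\xx$ the operations $l^1$, $l^2$, $l^{1,1}$ of $D$ coincide with those of $T$.}
\end{equation}
The shuffle relations allow us to move a letter from $L$ to the front of a word.
Since $D$ vanishes in negative degrees, \eqref{eq:degrees} then leaves only two
further operations which might be non-zero on $\xx$, up to the order of the
arguments. They are
\[
\phi(\xi,a,b)=l^3(\xi|a|b)\in O,\qquad
\psi(\eta,\xi,a)=l^{1,2}(\eta,(\xi|a))\in O.
\]

\begin{lemma}\label{lem:vanish}
We have $\phi=0$ and $\psi=0$.
\end{lemma}

\begin{proof}
We evaluate the operations listed in (T2) by means of (D2). Up to reordering, the
only terms which can contribute to $\phi$ are $a\cup\xi\{b\}$, $(a\cup\xi)\{b\}$ and
$\xi\{a\cup b\}$. The only ones which can contribute to $\psi$ are
$\eta\{\xi\{a\}\}$ and $(\eta\{\xi\})\{a\}$. Hence
\[
\phi(\xi,a,b)=\alpha\,a\,\xi(b)+\beta\,b\,\xi(a),\qquad
\psi(\eta,\xi,a)=\mu\,\eta(\xi(a))+\nu\,\xi(\eta(a)),
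\]
with constants $\alpha,\beta,\mu,\nu\in k$ which depend only on $\tau$. To find them
we may take $O=k[s,t]$ and $L=\Der_k(O)$.

By \eqref{eq:coder}, \eqref{eq:degrees} and \eqref{eq:binary}, the equation
$\pi QQ(\xi|a|b|c)=0$ in $\bb(D)$ reads
\[
\pm\phi(a\xi,b,c)\pm\phi(\xi,ab,c)\pm\phi(\xi,a,bc)\pm\phi(\xi,a,b)\,c=0.
\]
Take $\xi=\partial_t$. For $(a,b,c)=(1,1,t)$ we get $\pm\alpha\pm\alpha\pm\alpha=0$,
and for $(a,b,c)=(t,1,1)$ we get $\pm\beta\pm\beta\pm\beta=0$. So $\alpha=\beta=0$,
whatever the signs are.

Next, $\eta\in\bb(D)$ satisfies $\delta\eta=0$ and $Q\eta=0$. By \eqref{eq:cocycle},
$\ad_\eta$ is a coderivation, and it commutes with $Q$. We apply $\pi\ad_\eta Q$ and
$\pi Q\ad_\eta$ to $(\xi|a|b)$. Using the same three formulas and $\phi=0$ we obtain
\[
\pm\psi(\eta,a\xi,b)\pm\psi(\eta,\xi,ab)=\pm\psi(\eta,\xi,a)\,b.
\]
Take $\xi=\partial_s$ and $\eta=\partial_t$. For $(a,b)=(s,t)$ we get $\mu+\nu=0$,
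and for $(a,b)=(t,s)$ we get $\pm\mu\pm(\mu+\nu)=0$. So $\mu=\nu=0$.
\end{proof}

\begin{proposition}\label{prop:common}
The space $\xx$ is a DG-Lie sub-bialgebra of $\bb(T)$, and the inclusion
$\xx\to\bb(D)$ is a morphism of DG-Lie bialgebras.
\end{proposition}

\begin{proof}
All non-zero operations of $T$ are binary. Hence the differential and the bracket of
$\bb(T)$ lower the total length by exactly one. For the differential this is
\eqref{eq:coder}, and for the bracket it follows from \eqref{eq:cocycle} and
\eqref{eq:detect} by induction. The degree of a word is its weight minus its length.
So $Q$ preserves the weight and the bracket lowers it by one, which gives the first
claim.

By \eqref{eq:degrees}, \eqref{eq:binary} and Lemma \ref{lem:vanish}, all operations
$l^p$ and $l^{p,q}$ of $T$ and of $D$ agree on $\xx$. The second claim now follows
from Lemma \ref{lem:criterion}.
\end{proof}

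\subsection{A resolution of the poly-vector fields}

Put $R=\Omega\xx$. By Proposition \ref{prop:cobar} the composition
\[
\rho:R\hookrightarrow\Omega\bb(T)\xrightarrow{\epsilon}T
\]
is a morphism of DG-Gerstenhaber algebras.

\begin{proposition}\label{prop:res}
The map $\rho$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Extend the weight additively to products. It is preserved by the differentials and
by the quasi-isomorphism $\epsilon$. In weights $0$ and $1$ the complexes $R$ and
$\Omega\bb(T)$ coincide. So the corresponding components $R_0\to O$ and
$R_1\to L[-1]$ of $\rho$ are quasi-isomorphisms. Adjoin units and put
\[
\widetilde O=k\oplus R_0=S(\xx_0[-1]),\qquad O_+=k\oplus O,\qquad
M=R_1=\widetilde O\otimes\xx_1[-1].
\]
For $n\ge1$ the component of $\rho$ of weight $n$ is then
$S^n_{\widetilde O}(M)\to S^n_O(L[-1])$. Coinvariants under $S_n$ are exact, so it
suffices to show that
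\begin{equation}\label{eq:tensor}
M^{\otimes_{\widetilde O}n}\longrightarrow L[-1]^{\otimes_On}
\end{equation}
is a quasi-isomorphism for all $n\ge1$.

The differential of a word in $\xx_1$ involves only shorter words. Hence $M$ is a
semi-free $\widetilde O$-module, and $M\otimes_{\widetilde O}-$ preserves
quasi-isomorphisms. Applying this to $\widetilde O\to O_+$ we see that
$M\otimes_{\widetilde O}O_+\to L[-1]$ is a quasi-isomorphism of complexes of
$O_+$-modules. Since $O$ is unital, $O_+\cong k\times O$, and every flat $O$-module
$N$ is flat over $O_+$. So
\[
M\otimes_{\widetilde O}N\longrightarrow L[-1]\otimes_ON
\]
is a quasi-isomorphism for such $N$, in particular for the tensor powers of $L$. If
\eqref{eq:tensor} is a quasi-isomorphism for some $n$, then so are both arrows in
\[
M\otimes_{\widetilde O}M^{\otimes_{\widetilde O}n}\longrightarrow
M\otimes_{\widetilde O}L[-1]^{\otimes_On}\longrightarrow L[-1]^{\otimes_O(n+1)}.
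\]
The result follows by induction.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

We first treat a pair $(O,L)$ as in \S\ref{sec:poly}. Propositions \ref{prop:cobar}
and \ref{prop:common} give a diagram
\[
T\xleftarrow{\ \rho\ }\Omega\xx\xrightarrow{\ \lambda\ }\Omega\bb(D)
\xleftarrow{\ \kappa\ }D.
\]
Here $\lambda$ is the injective morphism of DG-Gerstenhaber algebras induced by
$\xx\subset\bb(D)$, and $\kappa$ is a $G_\infty$-quasi-isomorphism. By Proposition
\ref{prop:res} we may form the algebra morphism
\[
h=H^\ast(\kappa)^{-1}H^\ast(\lambda)H^\ast(\rho)^{-1}:T\longrightarrow H^\ast(D).
\]
Evaluating on words of length one we see that $h$ sends every element of $E$ to its
own class in $H^\ast(D)$. Therefore $h(\xi_1\wedge\cdots\wedge\xi_n)$ is the class of
$\xi_1\cup\cdots\cup\xi_n$. As $H^\ast(D)$ is graded commutative, this is also the
class of $\HKR(\xi_1\wedge\cdots\wedge\xi_n)$. So $h=H^\ast(\HKR)$, which is an
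isomorphism by (D3). It follows that $\lambda$ is a quasi-isomorphism.

Now Lemma \ref{lem:pushout}, applied to $\rho$ and $\lambda$, yields
$G_\infty$-quasi-isomorphisms
\begin{equation}\label{eq:local}
T\xrightarrow{\ \Phi\ }\mathfrak{l}\xleftarrow{\ \Psi\kappa\ }D
\end{equation}
with $H^\ast(\Psi\kappa)^{-1}H^\ast(\Phi)=h=H^\ast(\HKR)$. Every step in the
construction of \eqref{eq:local} is functorial in $(O,L)$.

It remains to sheafify. Call an object $U$ of $\Cscr$ \emph{small} if $\Lscr|_U$ is
free. Every object is covered by small ones, and every object which maps to a small
one is small. To a small object $U$ we assign the diagram \eqref{eq:local} of the
pair $(\Oscr(U),\Lscr(U))$, and to any other object the zero diagram. This defines a
diagram of presheaves of $G_\infty$-algebras, whose two arrows are
quasi-isomorphisms on every object.

Sheafification is compatible with multilinear maps and with the identities between
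them. We thus get a diagram of sheaves of $G_\infty$-algebras and
$G_\infty$-morphisms. Its outer terms are $T^\Lscr_{\poly}(\Oscr)$ and
$D^\Lscr_{\poly}(\Oscr)$, and we let $\mathfrak{l}^\Lscr$ be the middle term. Since
sheafification is exact, the two arrows are quasi-isomorphisms and the induced
isomorphism is still $H^\ast(\HKR)$. This proves both parts of the theorem. \qed

\end{document}
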